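# Balanced Treatment Assignments Beyond Blocks and Pairs: Sure Bounds and the Exact Rate of the Finite Selection Model

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Finite Selection Model (FSM), treatment groups build themselves by choosing units in turn. Chattopadhyay, Morris, and Zubizarreta showed that with the D-optimal selection function the FSM is exactly balanced on samples made of equal blocks or identical pairs. For general samples, the evidence for its balance has been empirical.

We give three guarantees for any number of groups, of equal or unequal sizes. First, on every sample satisfying a moment bound, every realization of the FSM balances all first and second moments to order $N^{-1/2}$, and this order is sharp. Second, for a broad class of random samples with categorical and continuous covariates, the imbalance is $o_P(N^{-1/2})$. Third, with $k$ continuous covariates, the difference in group means has exact order $N^{-3/4-1/(2k)}$ and a Gaussian limit with explicit variance.

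## 1 Introduction

### 1.1 The Finite Selection Model

The RAND Health Insurance Experiment had to divide families among as many as 13 plans while keeping the plans comparable on many covariates. For this purpose Morris (1979) devised the FSM, in which each plan, when its turn comes, takes the remaining family most useful to it. Chattopadhyay, Morris, and Zubizarreta (2022; henceforth CMZ) measured usefulness by D-optimality. Across eleven studies, they reported much better average balance than under complete randomization or rerandomization.

### 1.2 Toward guarantees for general samples

Theorem 4.1 of CMZ shows that each group takes the unit farthest from it in Mahalanobis distance. Their Theorem 4.2 identifies the resulting assignment when groups have equal sizes and the sample consists of equal blocks or identical pairs. A supplementary result treats exactly symmetric samples. None of these results bounds the imbalance of a generic sample, and we know of no later result that does. Kadhem (2026) uses the name FSM for a different, accept–reject design.

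More is known about other designs. The Mahalanobis distance between group means has a $\chi^2_k$ limit under complete randomization, and a truncated $\chi^2_k$ limit under rerandomization with a fixed threshold (Morgan and Rubin 2012). Mean differences of order $1/N$ or smaller are attained by designs that target imbalance directly (Krieger et al. 2019; Zhang 2023; Harshaw et al. 2024). Those analyses do not apply to the FSM, whose groups never compare themselves with one another.

### 1.3 Contribution and outline

We extend the balance conclusion of CMZ's Theorem 4.2, in quantitative form, to general samples and unequal groups, and we find the exact rate for the means. Section 2 gives the setup. Section 3 states the three theorems, Section 4 draws a consequence for inference, and Section 5 lists what remains open. The theorems are proved in the Supplementary Materials.

Several ingredients have precedents. The selection rule is Wynn's (1970) algorithm run without replacement. Drift arguments are standard for covariate-adaptive designs (Hu and Hu 2012). From fair division we borrow the telescoping argument for round-robin picking (see Caragiannis et al. 2019), and the fact that the $j$th chooser gets at least its $j$th favorite. Step 3 of Supplement C is in the spirit of the perceptron cycling theorem (Block and Levin 1970).

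## 2 Foundations

### 2.1 Setup and notation

Unit $i=1,\dots,N$ has covariates $X_i\in\mathbb R^k$. Put $z_i=(1,X_i^\top)^\top$ and $d=k+1$, and assume that $\bar A=N^{-1}\sum_i z_iz_i^\top$ is invertible. There are $G\ge2$ groups of sizes $n_g=p_gN$, with all $p_g\ge p>0$. Let $A_g$ be the sum of $z_iz_i^\top$ over the units held by group $g$. We measure the final imbalance by
$$\Delta=\max_g\big\|\bar A^{-1/2}(A_g/n_g)\bar A^{-1/2}-I\big\|_F .$$
This controls the mean differences of the standardized covariates, their squares, and their products. In the settings of CMZ's Theorem 4.2, $\Delta=0$. The Mahalanobis distance
$$M_{gh}=(1/n_g+1/n_h)^{-1}(\bar X_g-\bar X_h)^\top S_{\rm full}^{-1}(\bar X_g-\bar X_h),$$
where $S_{\rm full}$ is the sample covariance matrix, is $O(N\Delta^2)$.

### 2.2 Components of the FSM

**Selection function.** A group holding $j$ units takes a unit from the remaining pool that maximizes $z^\top M^{-1}z$, with ties broken at random. Here $M=\bar A$ if $j=0$, $M=A_g/j+\epsilon\bar A$ if $j\ge1$ and $A_g$ is singular, and $M=A_g$ otherwise. This is CMZ's rule, and it is affine invariant. We fix $0<\epsilon\le1/(10d)$.

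**Selection order.** Let $g_r$ be the group that chooses at stage $r$, and let $e_g(r)=\#\{s\le r:g_s=g\}-rp_g$.

- The order is *$\kappa$-controlled* if $|e_g(r)|\le\kappa$ for all $g,r$. CMZ's sequentially controlled orders have $\kappa=1$.
- The order is *chunked* if it consists of i.i.d. chunks of length $J$, independent of the covariates, such that each chunk gives group $g$ exactly $Jp_g$ turns and $P(g_j=g)=p_g$ at each position. The law of a chunk does not depend on $N$.

For a fixed allocation ratio, the SCOMARS and randomized chunk algorithms used by CMZ produce chunked orders. So do uniformly permuted chunks, for any ratio.

## 3 Balance under the D-optimal selection function

Throughout, $q=32d/p^3$. We have not tried to minimize this moment order.

**Theorem 3.1.** *Suppose the order is $\kappa$-controlled and $N^{-1}\sum_i(z_i^\top\bar A^{-1}z_i)^{q/2}\le K$. Then every realization of the FSM satisfies*
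$$\Delta\le C N^{-1/2},\qquad C=C(k,p,\kappa,\epsilon,K).$$
*The order $N^{-1/2}$ cannot be improved, even for one bounded covariate and two equal groups.*

Thus the worst assignment that the FSM can produce has the order of imbalance of a typical complete randomization. On random samples the FSM does better.

**Theorem 3.2.** *Let $X_i=(U_i,V_i)$ be i.i.d. with nonsingular covariance and $E|X|^q<\infty$. Suppose $U$ takes finitely many values, and $V$ either is absent or has dimension at least two and a density given $U$. The component $U$ may also be absent. Then, under any chunked order, $\sqrt N\Delta\to0$ in probability.*

The density need not be bounded or smooth. The theorem explains CMZ's finding that the FSM balances squares and products that are not in its linear model.

For the exact rate, define the $G\times G$ matrices
$$Q_{gh}=\frac1J\Big\{p_h+\sum_{j=2}^JP(g_{j-1}=h\mid g_j=g)\Big\},\qquad \Pi(x)=e^{-x^2(I-Q)/2}.$$
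Here $Q_{gh}$ is the chance that a turn of $g$ directly follows a turn of $h$. Let $\omega_k$ be the volume of the unit ball in $\mathbb R^k$.

**Theorem 3.3.** *Let $k\ge1$, and let the $X_i$ be i.i.d. with covariance $\Sigma$, $E|X|^q<\infty$, and a density $f$ that is continuous and positive at $EX$. Put $f_0=f(EX)\sqrt{\det\Sigma}$. Under any chunked order, for $g\ne h$,*
$$N^{3/4+1/(2k)}(\bar X_g-\bar X_h)\Rightarrow\mathcal N(0,v_{gh}\Sigma),$$
$$v_{gh}=\frac{1}{k(f_0\omega_k)^{2/k}}\int_0^\infty x^{2/k}\sum_{l=1}^G\frac{\{\Pi_{gl}(x)-\Pi_{hl}(x)\}^2}{p_l}\,dx\in(0,\infty).$$
*In particular, for uniformly permuted chunks,*
$$N^{1/2+1/k}M_{gh}\Rightarrow\frac{\Gamma(\frac12+\frac1k)}{2k(f_0\omega_k)^{2/k}}\Big(\frac J{J+1}\Big)^{1/2+1/k}\chi^2_k .$$

For example, with two normal covariates and two equal groups under SCOMARS, $NM_{12}\Rightarrow\chi^2_2/3$.

The exponent comes from the end of the process. The last $m$ units fill a ball of radius of order $(m/N)^{1/k}$. Near-ties among them remove a fraction of order $m/N$ of the imbalance at each stage. Hence only the last $\sqrt N$ or so selections go uncorrected.

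## 4 Inference under the FSM

**Corollary 4.1.** *In the setting of Theorem 3.2, let $Y_i(g)=\phi_g(X_i)+\varepsilon_{ig}$, where each $\phi_g$ is a polynomial of degree at most two. Let the errors be i.i.d. across units and independent of the covariates and the design, with mean zero and variances $s_g^2$. Then the unadjusted difference in means $\hat\tau_{gh}$ satisfies*
$$\sqrt N\big[\hat\tau_{gh}-E\{Y(g)-Y(h)\}\big]\Rightarrow\mathcal N\big(0,\ \operatorname{Var}\{\phi_g(X)-\phi_h(X)\}+s_g^2/p_g+s_h^2/p_h\big).$$

*Proof.* By Theorem 3.2, the group mean of $\phi_g(X_i)$ is its full-sample mean plus $o_P(N^{-1/2})$. The two error means are independent of each other and of the covariates. Apply the central limit theorem. ∎

This variance is the semiparametric efficiency bound of Hahn (1998), attained here without regression adjustment.

## 5 Summary and remarks

The balance of the FSM does not rely on replicated covariates or equal groups. With continuous covariates, its Mahalanobis distance is smaller by a factor of order $N^{1/2+1/k}$ than under rerandomization with a fixed threshold. For $k\ge3$, however, its mean differences are of larger order than $1/N$.

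We have not proved Theorem 3.2 for all distributions. Singular continuous laws and laws with exactly one continuous coordinate are not covered. The smallest sufficient moment order and the case of growing $k$ also remain open.

# Supplementary materials

Units are numbered in order of selection. The letters $c,C$ denote positive constants independent of $N$. After stage $r$, write
$$B_g(r)=A_g(r)/p_g,\qquad A(r)=\sum_gp_gB_g(r),\qquad \lambda_g(r)=\max_{i>r}z_i^\top B_g(r)^{-1}z_i,$$
with $\lambda_g(N)=0$. Each $\lambda_g$ is nonincreasing.

## A. Proof of Theorem 3.1

Take $\bar A=I$. Since $\Delta\le\sqrt d/p$ always, we may assume that $N$ is large. For a monotone sequence $x_r$ on an interval, summation by parts gives
$$\Big|\sum_r\big(1\{g_{r+1}=g\}/p_g-1\big)x_r\Big|\le C\max_r|x_r|.\tag{A1}$$

**Lemma A1.** *There is $r_0=\lceil C\log N\rceil$ such that $B_g(r)\succeq crI$ and $\lambda_g(r)\le C/r$ for all $r\ge r_0$.*

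*Proof.* By Cauchy–Schwarz, the first $N/(400K)$ units have $\sum|z_i|^2\le N/20$. Until that stage, for each unit vector $u$, the pool therefore contains a $z$ with $(u^\top z)^2\ge0.95$. Hence
$$\max_{\rm pool}z^\top M^{-1}z\ge0.95/\lambda_{\min}(M)\quad\text{for all }M\succ0.\tag{A2}$$

Suppose a group makes successive choices $y_j$ using matrices with $M_{j+1}\succeq M_j+y_jy_j^\top$. The scores $s_j=y_j^\top M_j^{-1}y_j$ are nonincreasing. By the determinant lemma and the arithmetic–geometric mean inequality,
$$(1+s_{j+n})^n\le\frac{\det(M_j+\sum_{i=j}^{j+n-1}y_iy_i^\top)}{\det M_j}\le(1+ns_j/d)^d.$$
So a score below $N^C$ falls below $1$ within $O(\log N)$ turns. Since $5^{1/4}<3/2$, a score at most $2^{-i}$ falls to at most $2^{-i-1}$ within $4d2^i$ turns. Thus $s_{j_1}\le1$ implies $s_{j_1+n}\le8d/n$.

While $A_g$ is singular, apply this with $M_j=A_g+j\epsilon I$ and $s_1\le N/\epsilon$. It gives $s_j\le9d/j$ for $j\ge C\log N$, whereas (A2) gives $s_j\ge9.5d/j$. So $A_g$ becomes invertible within $O(\log N)$ turns.

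At each of the next $d-1$ turns, let $\nu_i$ and $\nu_i'$ be the increasing eigenvalues of $A_g$ before and after the turn. Then $\nu'_i\le\nu_{i+1}$ by interlacing, $\nu'_d\le N$, and $\prod_i\nu'_i/\nu_i\ge0.95/\nu_1$ by (A2). Hence $\nu_i'\ge0.95\nu_{i+1}/N$ for $i<d$. Since $\nu_d\ge1$, the score is at most $N^C$ after these turns.

The preceding argument with $M_j=A_g$ now gives $\lambda_g(r)\le C/r$. The bound on $B_g$ follows from (A2) for $r\le N/(400K)$, and from monotonicity afterwards. ∎

**The potential.** For $r\ge r_0$ define
$$\Psi_r=\log\det A-\sum_hp_h\log\det B_h,$$
$$W_r=\sum_hp_hB_h^{-1}-A^{-1}=\sum_hp_h(B_h^{-1}-A^{-1})B_h(B_h^{-1}-A^{-1})\succeq0.$$
Let $x\in(0,1/p]$ range over the eigenvalues of $A^{-1}B_h$. Then
$$\Psi_r=\sum_hp_h\sum_x(x-1-\log x),\qquad \operatorname{tr}(W_rA)=\sum_hp_h\sum_x(x+x^{-1}-2).$$
The function $x+x^{-1}-2-(1+p)(x-1-\log x)$ vanishes at $1$ and has derivative $(x-1)(1-px)/x^2$. Therefore
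$$\operatorname{tr}(W_rA)\ge(1+p)\Psi_r,\qquad \Psi_r\ge c\max_h\|A^{-1/2}B_hA^{-1/2}-I\|_F^2.\tag{A3}$$

Write $z=z_{r+1}$ and $g=g_{r+1}$, and define $\xi_r=\Psi_{r+1}-\Psi_r+z^\top W_rz$. We have
$$\Psi_{r+1}-\Psi_r=\log(1+z^\top A^{-1}z)-p_g\log(1+\lambda_g/p_g),$$
so
$$\xi_r\le\sum_hp_hz^\top B_h^{-1}z-z^\top B_g^{-1}z+C/r^2.\tag{A4}$$
Put $R_r=\sum_hp_h(\lambda_h-z^\top B_h^{-1}z)\ge0$ and $\tilde\Psi_r=\Psi_r+\sum_h\{e_h(r)+\kappa\}\lambda_h(r)$. The added term lies in $[0,C/r]$. Because each $\lambda_h$ is nonincreasing, this term increases by at most $\lambda_g-\sum_hp_h\lambda_h$. Hence
$$\tilde\Psi_{r+1}\le\tilde\Psi_r-z_{r+1}^\top W_rz_{r+1}-R_r+C/r^2.\tag{A5}$$

**Lemma A2.** *Let $a=p/8$. There are a constant $L$ and numbers $\gamma_r\in[0,2]$ such that, for $r$ and $u\le v$ in $[r_0,N-L]$,*
$$\frac1L\sum_{j=1}^Lz_{r+j}^\top W_rz_{r+j}\ge\frac{\gamma_r}r\Psi_r,\qquad\prod_{r=u}^{v-1}\Big(1-\frac{\gamma_r}r\Big)\le C\Big(\frac uv\Big)^{1+3a}\Big(\frac Nu\Big)^a.$$

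*Proof.* We may assume $r_0\ge L^2$. The constants below do not depend on $L$. Fix a group and drop its index. Put $y(r)=\log\det B(r)$ and
$$H_r=B(r)^{-1/2}\{B(r+L)-B(r)\}B(r)^{-1/2},\qquad\delta_r=\|(r/L)H_r-I\|_F.$$
A turn of this group at stage $r+j+1$ adds at most $\lambda(r)/p_g$ to $\operatorname{tr}H_r$. It adds at least $\lambda(r+j)/p_g-C/r^2$ to $\log\det(I+H_r)$. Using $x-\log(1+x)\ge x^2/2-x^3/3$ and (A1), we get
$$\|H_r\|_F^2\le2\sum_{j=0}^{L-1}\{\lambda(r)-\lambda(r+j)\}+C\{\lambda(r)-\lambda(r+L)\}+CL/r^2.$$
For sums over $u\le r<v$ we also have:

- $\sum\lambda(r)=y(v)-y(u)+O(1)$, by (A1);
- $\sum r\{\lambda(r)-\lambda(r+j)\}\le j\sum\lambda(r)+Cj$, by telescoping $r\lambda(r)\in[0,C]$;
- $L^{-1}\sum\operatorname{tr}H_r\ge L^{-1}\sum\{y(r+L)-y(r)\}\ge y(v)-y(u)-C$.

Expanding $\delta_r^2$ and inserting these bounds gives
$$\sum\frac{\delta_r^2}r\le\log\frac{\det\{B(u)/u\}}{\det\{B(v)/v\}}+\frac CL\log\frac vu+C\le\frac{2d}q\log\frac Nu+\frac CL\log\frac vu+C.$$
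The last step uses Lemma A1 and Hölder's inequality, $u^{-1}\sum_{i\le u}|z_i|^2\le(KN/u)^{2/q}$.

Let $\delta_r^*$ be the maximum of $\delta_r$ over the $G\le1/p$ groups, and set $\gamma_r=(1+p)(1-\delta_r^*)_+$. Since $\sum_{j=1}^Lz_{r+j}z_{r+j}^\top\succeq(L/r)(1-\delta_r^*)_+A(r)$, the first claim follows from (A3). Also $\gamma_r\ge1+p/2-2(\delta_r^*)^2/p$, and $(2/p^2)(2d/q)=a$. The second claim follows for $L$ large. ∎

**The upper bound.** Let $\tilde U_r=L^{-1}\sum_{j=0}^{L-1}\tilde\Psi_{r+j}$. By (A5), $\tilde U_r\le\Psi_r+C/r$. By the Sherman–Morrison formula, $z^\top W_rz$ changes by $O(r^{-2})$ per stage while $z$ is in the pool. So (A5) and Lemma A2 give
$$\tilde U_{r+1}\le(1-\gamma_r/r)\tilde U_r+C/r^2.$$
Iterate from $\tilde U_{r_0}\le C\log N$, and use (A5) for the last $L$ stages. This yields
$$\Psi_v\le C(N/v)^a/v\qquad(\sqrt N\le v\le N).\tag{A6}$$
Taking $v=N$ and using (A3) gives $\Delta^2\le C/N$.

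**Sharpness.** Take $10s^2$ units at each of $\pm2$, together with the units $x_j=(-1)^{j+1}\{1-j/(4s)\}$, $1\le j\le2s$. Use the order $1,2,1,2,\dots$, which SCOMARS can produce.

Each pair of turns of a group takes one $+2$ and one $-2$, until these are exhausted. Afterwards both group means stay within $1/(10s)$ of zero, while successive $|x_j|$ differ by $1/(4s)$. So the $x_j$ are selected in order, and group 1 gets all the positive ones. The final means differ by at least $2s/N\ge cN^{-1/2}$. ∎

## B. Preliminaries for random samples

Let $\mu$ be the law of $X$. With probability tending to one, the hypothesis of Theorem 3.1 holds for a fixed $K$ and $\bar A$ is close to its expectation. We work on this event. Define scores and *costs* by
$$f_{g,r}(z)=N^2z^\top B_g(r)^{-1}z,\qquad c_r=N^2\Big[R_r+\sum_h\{\lambda_h(r)-\lambda_h(r+1)\}\Big].$$
Fix $\delta>0$, on which constants may now depend. By Lemma A1, (A5), and (A6), for $r\ge\delta N$ the pool is bounded and
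$$cNI\preceq B_g\preceq CNI,\qquad\|B_g-A\|\le C\sqrt N,\qquad\sum_{r\ge\delta N}c_r\le CN.\tag{B1}$$
Scores of bounded points change by $O(1)$ per stage. Hence, for $\delta N\le u<r\le v$ and $u\le s\le v$,
$$|f_{g,s}(z_r)-N^2\lambda_g(s)|\le C\sum_{j=u}^{v-1}(1+c_j).\tag{B2}$$

Now suppose that $X$ has a continuous component, so that ties after stage $r_0$ have probability zero. The *history* at stage $r$ consists of the whole order and the labels and covariates of the first $r$ units. Let $\mathcal R_r$ be the set of points that, at every stage in $(r_0,r]$, the chooser scored below its choice. Let $\mathbb P_r$ and $\mathbb E_r$ refer to a pool of $N-r$ independent draws from $\mu(\cdot\mid\mathcal R_r)$.

This need not be the true conditional law of the pool, because the earliest choices use $\bar A$. The next lemma lets us use it nonetheless.

**Lemma B1.** *Let $Y_r\in[-1,1]$ be a function of the history and the pool at stage $r\ge r_0$. Suppose that, outside an event of $\mathbb P_r$-probability at most $e^{-\log^3N}$, it equals a function of the history at stage $r+w$, where $w\le\log^4N$. Let $t\in(0,1]$ be nonrandom. With probability tending to one, simultaneously for all intervals of stages,*
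$$\Big|\sum(Y_r-\mathbb E_rY_r)\Big|\le t\sum\mathbb E_rY_r^2+t^{-1}\log^8N.$$

*Proof.* Prescribe the labels of the first $r_0$ units and continue by the D-optimal rule, stopping if a matrix is singular. In this run, all that the history reveals about an unselected unit is that it lost every comparison. So $\mathbb P_r$ is the conditional law of the pool.

Replace $Y_r$ by the function of the later history. Along each residue class modulo $w$,
$$\exp\Big\{\pm t\sum(Y_r-\mathbb E_rY_r)-t^2\sum\mathbb E_rY_r^2\Big\}$$
is a supermartingale, because $e^x\le1+x+x^2$ on $[-1,1]$. By Markov's inequality the claim fails with probability at most $N^Ce^{-\log^3N}$. The actual FSM coincides with one of at most $N^{r_0}=e^{O(\log^2N)}$ such runs, so a union bound finishes the proof. ∎

## C. Proof of Theorem 3.2

Call each value of $U$ a *stratum*. Write $\Xi(u,v)=N^2\sum_{r=u}^{v-1}\xi_r$.

**Step 1: reduction.** It suffices to show that, for each $\delta$,
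$$\max_{\delta N\le u\le v\le N}\Xi(u,v)=o_P(N).\tag{C1}$$
Indeed, by (B1), $\xi_r$ and $\Psi_{r+1}-\Psi_r$ are $O(N^{-3/2})$. The second formula for $W_r$ gives $W_{r+1}-W_r=O(N^{-5/2})$. So $\bar\Psi_r=L^{-1}\sum_{j=0}^{L-1}\Psi_{r+j}$ satisfies
$$\bar\Psi_{r+1}\le(1-\gamma_r/r)\bar\Psi_r+L^{-1}\sum_{j=0}^{L-1}\xi_{r+j}+CN^{-5/2}.$$
On iterating from $\delta N$, the averaged $\xi$ terms receive increasing weights in $[0,1]$. Their weighted sum is at most their largest tail sum. Lemma A2, (A6), and (C1) then give $N\Psi_N\le C'\delta^a+o_P(1)$, with $C'$ independent of $\delta$. Let $\delta\to0$.

**Step 2: a bound for every chunk.** For a chunk starting after stage $u$, let $F_{h,j}$ be the $j$th largest value of $f_{h,u}$ on the pool. The $j$th chooser obtains at least its $j$th largest value, less $O(1)$. Also $\sum_jf_{h,u}(z_{u+j})\le\sum_jF_{h,j}$. By (A4),
$$\Xi(u,u+J)\le\zeta+C,\qquad\zeta=-\sum_{h,j}(1\{g_{u+j}=h\}-p_h)F_{h,j}.\tag{C2}$$
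Given the covariates, the $\zeta$'s are martingale differences. The coefficients sum to zero over $h$ and over $j$, so
$$|\zeta|\le\beta:=C\min\Big\{\sqrt N,\ \sum_h(F_{h,1}-F_{h,J})\Big\},$$
and $\beta$ is predictable. Each group has at least $J$ turns in $J$ chunks, so $F_{h,J}\ge N^2\lambda_h(u+J^2)$ except in the last $J$ chunks. Hence $\sum\beta\le CN$ and $\sum\beta^2\le CN^{3/2}$. By Doob's inequality, the partial sums of the $\zeta$'s are uniformly $O_P(N^{3/4})$.

**Step 3: a better bound for good windows.** Let $\nu+1$ be the number of monomials in $V$ of degree at most two. If $V$ is absent, put $\nu=1$. Call a stage $v$ *$(\ell,K_0)$-spread* if both of the following hold:

- the last $\ell$ stages have total cost at most $K_0$;
- each stratum that supplies at least $\nu$ of the last $\ell$ units supplies $\nu$ of them whose monomial vectors form a matrix with smallest singular value at least $1/K_0$.

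Consider a window $(u,v]$ of whole chunks, of fixed length $w\ge\ell$. Call it *good* if $v$ is spread, its total cost is at most $N^{1/4}$, and each stratum appearing in it supplies at least $\nu$ of the last $\ell$ units. We claim that then
$$\Xi(u,v)\le K'+o(1),\quad\text{where $K'$ depends on $\ell,K_0$ but not on $w$}.\tag{C3}$$

Let $Y_h=\sum_{u<r\le v}(1\{g_r=h\}-p_h)z_rz_r^\top$, so that $\sum_hY_h=0$. Expanding the log determinants to second order around stage $v$ gives
$$\Xi(u,v)=-\sum_hN^2\operatorname{tr}\{(B_h^{-1}-B_1^{-1})Y_h\}-\sum_h\frac{N^2}{2p_h}\operatorname{tr}\{(A^{-1}Y_h)^2\}+o(1).\tag{C4}$$
Consider the quadratic polynomials
$$P=\{f_{1,v}-N^2\lambda_1(v)\}/N,\qquad\psi_h=f_{h,v}-f_{1,v}-N^2\{\lambda_h(v)-\lambda_1(v)\}.$$
The coefficients of $\psi_h$ are $O(\sqrt N)$. The part of $P$ that is quadratic in $V$ has eigenvalues in $[c,C]$. By (B2), $P=O(1/N)$ and $\psi_h=O(1)$ at the last $\ell$ units.

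On a stratum appearing in the window, the matrix of monomial vectors has a one-dimensional kernel. The coefficient vector of $P$ is within $O(1/N)$ of this kernel, and that of $\psi_h$ is within $O(1)$. So on that stratum $\psi_h-\alpha P$ has bounded coefficients for some $\alpha=O(\sqrt N)$. The parts quadratic in $V$ are the same on all strata, so one $\alpha$ serves for all of them. If $V$ is absent, take $\alpha=0$.

There are finitely many sets of strata. Hence, on the strata that appear, $\psi_h-\alpha P$ agrees with $z^\top H_hz$ for a matrix $H_h$ bounded in terms of $\ell$ and $K_0$. By (B2), $\alpha P=O(N^{-1/4})$ at all units of the window. The coefficients in $Y_h$ sum to zero, so constants drop out. Therefore (C4) is at most
$$\sum_h\big(\|H_h\|_F\|Y_h\|_F-c\|Y_h\|_F^2\big)+o(1),$$
which proves (C3).

**Step 4: most stages are spread.** We show that for each $\ell$ and $\eta>0$ there is $K_0$ such that the expected fraction of stages $v\ge\delta N$ that are not spread is at most $\eta+o(1)$. The cost condition follows from (B1), so assume that $V$ is present.

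Let $P_r=\{f_{1,r}-f_{1,r}(z_r)\}/N$, which is determined by the history. For $K_1$ large, the following hold outside an arbitrarily small expected fraction of stages:

1. $|P_r(z_{r+1})|\le K_1/N$, and $P_r\le K_1/N$ on the pool.
2. The density at $X_{r+1}$ is at most $K_1$.
3. $\mu(\mathcal R_r)\ge1/K_1$.
4. $V_{r+1}$ is at distance at least $1/K_1$ from the minimizer of $P_r$ on its stratum.

Item 1 follows from (B1) and (B2), and item 2 from the law of large numbers. For the other two, recall that empirical measures of an absolutely continuous law converge uniformly over convex sets (Ranga Rao 1962). Item 3 follows because $\mathcal R_r$ contains the pool and is convex in each stratum. If item 1 holds and item 4 fails, all that remains of the stratum lies in a ball of radius $C/K_1$. Such balls hold a small fraction of the sample, which gives item 4.

Fix a stratum and a quadratic $\varphi(V)$ whose coefficient vector has unit length and is orthogonal to that of $P_r$. Points satisfying the first inequality of item 1, together with item 4, lie within $O(1/N)$ of the ellipsoid $\{P_r=0\}$. This ellipsoid ranges over a compact nondegenerate family. In dimension at least two, a quadratic that vanishes on a part of an ellipsoid of positive surface measure is a multiple of its equation.

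By compactness, those points that also have $|\varphi|\le t$ therefore have Lebesgue measure at most $\omega(t)/N$ for large $N$, where $\omega(t)\to0$ as $t\to0$. The $\mathbb P_r$-probability that items 1–4 hold and the next unit is such a point is at most $K_1^2\omega(t)$.

For each stretch of $\ell$ stages containing stage $r+1$, consider each stratum that has so far supplied fewer than $\nu$ units to the stretch. By dimension count we can choose $\varphi$ as above that vanishes at those units. These choices depend only on the history, and their number is bounded.

Take $t$ small. By Lemma B1, outside a small fraction of stages, all the relevant $|\varphi(V_{r+1})|$ exceed $t$. In a stretch with no exceptional stage, each of a stratum's first $\nu$ monomial vectors is then at distance at least $t$ from the span of its predecessors. The vectors are bounded, so this bounds the smallest singular value from below.

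**Step 5: choice of scale.** Fix $\eta>0$ and put $\ell_1=1$. Given $\ell_i$, take $K_0$ from Step 4 and $K'$ from (C3). Choose a multiple $w_i$ of $J$ with $w_i\ge\ell_i+(K'+1)/\eta$, and put $\ell_{i+1}=\lceil(2+\nu/\eta)w_i\rceil$.

Let $s_j(v)$ be the least $\ell$ such that the last $\ell$ units at stage $v$ include $\nu$ from stratum $j$, or $\infty$ if there is none. The events $\{\ell_i<s_j(v)\le\ell_{i+1}\}$ are disjoint in $i$. Also $\sum_i\min(\beta,w_i)^2/w_i\le4\beta$. So for some $i\le\lceil\eta^{-2}\rceil$, these events occur at an expected fraction $O(\eta^2)$ of stages, and $w=w_i$ satisfies
$$E\sum_{\rm chunks}\min(\beta,w)^2\le C\eta^2wN.\tag{C5}$$

Any $\ell_{i+1}-w$ consecutive stages include fewer than $\nu w$ stages $v$ at which stratum $j$ appears among the last $w$ units although $s_j(v)>\ell_{i+1}$. To see this, look back from the last such $v$. Thus an expected fraction $O(\eta)$ of the windows of length $w$ are bad. By averaging over offsets, the same holds for some fixed partition into such windows.

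Let $Z$ be the sum of the $\zeta$'s in a window. By (C2) and (C3),
$$\Xi-Z\le\eta w+Cw1\{\text{bad}\}+\min(|Z|,Cw).$$
Splitting the chunks according to whether $\beta\le w$ shows that the last term has expectation at most $C\{E\sum\min(\beta,w)^2\}^{1/2}$, where the sum is over the window. By (C5) and Cauchy–Schwarz, the nonnegative right-hand sides have total expectation $O(\eta N)$. The sums of $Z$ are $o_P(N)$ by Step 2, and incomplete windows contribute $O(\sqrt N)$. Since $\eta$ is arbitrary, (C1) follows. ∎

## D. Proof of Theorem 3.3

Take $EX=0$ and $\Sigma=I$, and put $\eta=1/(200k)$. Index a chunk by the pool size $m=N-r$ at its start. We consider $N^{1/5}\le m\le N^{1-\eta}$, and all $o(\cdot)$ terms are uniform in this range. Put
$$\rho=\rho_m=\{m/(Nf_0\omega_k)\}^{1/k}.$$
Let $\bar x_g$ and $S_g$ be the current mean and covariance of group $g$, with the group size as divisor. Define
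$$\bar x=\sum p_g\bar x_g,\quad S=\sum p_gS_g,\quad\sigma_g=\tfrac1k\operatorname{tr}(S^{-1}S_g),\quad b_g=r(\bar x_g-\bar x),\quad D_g=r(S_g-\sigma_gS).$$
Then $\sum p_gb_g=0$, $\sum p_gD_g=0$, and $\operatorname{tr}(S^{-1}D_g)=0$. By (B1), $b_g$ and $D_g$ are $O(\sqrt N)$, $\sigma_g=1+O(N^{-1/2})$, $S\to I$, and $\bar x\to0$. Write $|b|$ and $|D|$ for the maxima over groups.

By CMZ's Theorem 4.1, group $g$ maximizes
$$\varrho_g(x)=\{\sigma_g(x-\bar x_g)^\top S_g^{-1}(x-\bar x_g)\}^{1/2}.$$
Let $\tau_g$ be the value of $\varrho_g$ that it obtained at its last turn. Define the *depths* and the *disagreement*
$$h_g(x)=\frac{km}\rho\{\tau_g-\varrho_g(x)\},\qquad t(x)=\min_gh_g(x),\qquad\theta=\frac mN\Big(\frac{|b|}\rho+|D|\Big).$$
We stop the analysis if $\theta>mN^{-\eta/2}$. By (B1), this can happen only if $k=1$ and $m<N^{1/2+\eta}$. Lemma D3 excludes that case too.

### D.1 The shape of the pool

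**Lemma D1.** *With probability tending to one, at all these chunks $\tau_g=\{1+o(1)\}\rho$ and*
$$\{t\ge o(1)\}\subset\mathcal R_r\subset\{t\ge-o(1)\}.$$

*Proof.* We use the relative Vapnik–Chervonenkis inequalities (see Anthony and Shawe-Taylor 1993). With probability tending to one, every ellipsoid or difference of two ellipsoids, $E$, contains $N\mu(E)+O(\sqrt{N\mu(E)\log N}+\log N)$ units.

The set $\mathcal R_r$ is an intersection of ellipsoids, one for each stage, and each contains the pool left by its stage. Those from the first $cN$ stages contain a fixed ball about $0$, by convexity and positivity of the density.

Consider a later ellipsoid, with pool size $m'$. Its axes are comparable, and its center is within $o(\rho_{m'})$ of the mean of the selected units. The full-sample mean $\bar X$ is a convex combination of that mean, with weight $1-m'/N\ge c$, and a point of the ellipsoid. Since the ellipsoid holds $m'$ units, it contains the ball of radius $c\rho_{m'}$ about $\bar X$. If $m'=o(N)$, it is a ball about $\bar X$ up to a factor $1+o(1)$, of radius at least $\{1-o(1)\}\rho_{m'}$.

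Suppose that at pool size $m$ some pool unit were farther than $(1+2\varepsilon)\rho_m$ from $\bar X$. Then every earlier ellipsoid would contain the ball of radius $(1+\varepsilon)\rho_m$. Those with $m'\ge Cm$ do so by the lower bound, and the others because they contain that unit. This ball holds more than $m+r_0$ units, a contradiction. This proves the claim on $\tau_g$.

Ellipsoids with $m'\ge2m$ therefore contain $\{t\ge0\}$. Consider one created by group $g$ at $j\le m$ stages before the present, with radius $\tau'$. Since then $\varrho_g$ has changed by $O(j\rho/N)$ within distance $C\rho$ of $\bar x$. So $\tau'\ge\tau_g-Cj\rho/N$.

- If $j\le\log^2N$, the ellipsoid contains $\{h_g\ge C(m/N)\log^2N\}$.
- If $j>\log^2N$, the last $cj$ choices of $g$ lie in a shell of thickness $\tau'-\tau_g+Cj\rho/N$. The counting bound forces $\tau'-\tau_g\ge cj\rho/m$, so the ellipsoid contains $\{h_g\ge0\}$.

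This gives the first inclusion. The most recent ellipsoids of the groups give the second. ∎

These conclusions, and the bounds on $b,D,\sigma_g,S,\bar x$, are properties of the history. We also stop at their first failure.

Use polar coordinates $x=\bar x+\varrho S^{1/2}u$, with $du$ the uniform probability on the sphere. We have $\sigma_gS_g^{-1}=\{S+D_g/(r\sigma_g)\}^{-1}$. Hence, for $\varrho=\{1+o(1)\}\rho$,
$$h_g(x)=\frac{km}\rho(\tau_g-\varrho)+\frac{km}N\Big(\frac{b_g^\top u}\rho+\frac{u^\top D_gu}2\Big)+o(\theta),\qquad\frac{\partial\varrho_g}{\partial\varrho}=1+O(\theta/m).\tag{D1}$$
By continuity of $f$, under $\mathbb P_r$ the units of depth at most $2\log^2N$ have intensity $\{1+o(1)\}\,dt\,du$. In the layer $|t|\le o(1)$ this is only an upper bound. In the same sense, the $J+2$ shallowest units, with depths $t_1<\dots<t_{J+2}$ and directions $u_j$, have joint density
$$\{1+o(1)\}\exp[-\{1+o(1)\}t_{J+2}].\tag{D2}$$

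Lemma B1 applies to functions of the units of depth at most $\log^2N$. Indeed, if such a unit survives $w=\lfloor\log^4N\rfloor$ stages, some group takes $cw$ units of depth at most $2\log^2N$. This has $\mathbb P_r$-probability at most $e^{-cw}$.

### D.2 A preliminary bound

Define
$$\Phi=\sum_gp_g\big[b_g^\top S^{-1}b_g+\tfrac12\operatorname{tr}\{(S^{-1}D_g)^2\}\big].$$
The *regret* of $g$ for a set of $J$ pool units is the sum of $h_g$ over the set, minus the smallest such sum. Let $\Gamma$ be the minimum, over these sets, of the total regret of all groups. Within a chunk, let $g_j$ be the $j$th chooser and $x_j$ its choice, and put $w_{gj}=1\{g_j=g\}/p_g-1$.

**Lemma D2.** *Given all covariates and the earlier chunks,*
$$E\Phi_{\rm next}\le(1+C/N)\Phi+C\rho^2-c(N\rho^2/m)\Gamma.$$

*Proof.* Put $y_j=x_j-\bar x$. The increment of $b_g$ is $\sum_jw_{gj}y_j$. The increment of $D_g$ is $\sum_jw_{gj}y_jy_j^\top$, plus an $O(\rho^2)$ multiple of $S$, plus $O(\rho|b|/N+\rho^2N^{-1/2})$. The multiple of $S$ has no first-order effect on $\Phi$, and $S$ changes by $O(1/N)$.

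Let $\psi_g(y)=2b_g^\top S^{-1}y+y^\top S^{-1}D_gS^{-1}y$. Then
$$\Phi_{\rm next}-\Phi=\sum_{g,j}p_gw_{gj}\psi_g(y_j)+O(\rho^2+\Phi/N).$$
On the pool, expanding the inverse gives
$$\psi_g(x-\bar x)=r\varrho(x)^2-r\varrho_g(x)^2+{\rm const}_g+O(\rho^2+\Phi/N).$$
The coefficients $p_gw_{gj}$ sum to zero over $g$ and over $j$. So, up to the same error, the increment of $\Phi$ is
$$-r\Big\{\sum_j\varrho_{g_j}(x_j)^2-\sum_gp_g\sum_j\varrho_g(x_j)^2\Big\}.$$
The $j$th chooser is $g$ with probability $p_g$. It then obtains at least the $j$th largest value of $\varrho_g^2$, less $O(\rho^2/N)$. The $J$ largest values of $\varrho_g$ exceed $\rho/2$, by the counting bound. Converting to depths proves the lemma. ∎

**Lemma D3.** *With probability tending to one, for all $m\le N^{1/2+\eta}$ in our range, $\Phi\le N^{k/(2k+2)+4\eta}$ if $k\ge2$, and $\Phi\le N^{-1/2+4\eta}$ if $k=1$.*

*Proof.* At bounded depth, (D1) gives $h_g=t+\varphi_g(u)+O(\theta/m)$, where $\varphi_g\ge0$ and $\min_g\varphi_g=0$. The $b_g$ and $D_g$ have weighted mean zero, and $\operatorname{tr}D_g=o(|D|)$. So by (D1), some difference $\varphi_g-\varphi_{g'}$ is larger by $c\theta$ on one set of directions than on another, both of measure at least $c$. By (D2), this has two consequences.

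(a) Suppose $\theta$ is large. With $\mathbb P_r$-probability at least $c$, we have $t_1\le1$, $t_2\ge2$, and $\varphi_g(u_1)\ge c\theta$ for some $g$. The shallowest unit is then selected in this chunk, although $g$ scores it $cN\rho^2\theta/m$ below its own last choice.

(b) With $\mathbb P_r$-probability at least $c\min(1,\theta)$, the shallowest units force $\Gamma\ge c\min(1,\theta)$. To see this, shrink each of the two sets so that a single $\varphi_g$ vanishes on it. Label them $\Omega,\Omega'$ so that, for some group $g'$ and a fixed fraction of pairs $(u,u')\in\Omega\times\Omega'$, we have $\varphi_{g'}(u)\ge\varphi_{g'}(u')+3c'\theta$. Require that $u_1,\dots,u_J\in\Omega$, that $(u_J,u_{J+1})$ be such a pair, that $t_J\le1$, and that
$$c'\min(1,\theta)\le t_{J+1}-t_J\le2c'\min(1,\theta).$$
Then $g'$ has regret at least $c\min(1,\theta)$ for the first $J$ units. The group whose $\varphi_g$ vanishes on $\Omega$ has such regret for every other set.

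Let $m_*=N^{(k+2)/(2k+2)+\eta}$ if $k\ge2$, and $m_*=N^{1/2+\eta}$ if $k=1$. Consider the blocks $M/2<m\le M$, for $M=2^{-i}N^{1-\eta}\ge2m_*$. Say that a block *succeeds* if $\Phi\le M\rho_M^2$ at one of its chunks.

If the first block fails, then throughout it $\theta\to\infty$ and $N\rho^2\theta/m\ge N^{1/4}$. By (a), Lemma B1, and (B2), the costs total at least $cN^{5/4-\eta}$. This contradicts (B1).

If a later block fails, then throughout it $\min(1,\theta)\ge\vartheta:=c(MN^{\eta-1})^{1/2}$. This uses $M\ge m_*$, and $D=0$ when $k=1$. By (b) and Lemma B1, at least $cM\vartheta$ chunks have $\Gamma\ge c\vartheta$. So over the block,
$$\sum(N\rho^2/m)\Gamma\ge cN^\eta M\rho_M^2.$$
If the preceding block succeeded, start Lemma D2 at the first time of success. It bounds the expectation of this sum by $CM\rho_M^2$.

On the event of Lemma B1, each block is therefore the first to fail with probability $O(N^{-\eta})$. There are $O(\log N)$ blocks, so all succeed with probability tending to one. Finally, start Lemma D2 at the success time of the last block and apply the maximal inequality for nonnegative supermartingales. The stated bounds exceed $m_*\rho_{m_*}^2$ by a factor of at least $cN^\eta$, so the lemma follows. ∎

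### D.3 Linear response and the limit

From now on $m\le m_1:=N^{1/2+\eta}$, and we also stop if the bound of Lemma D3 fails. Put $\varsigma=N^{1/4-1/(2k)}$. By Lemma D3,
$$\theta':=\theta+m/N\le\theta_0:=N^{-1/12+4\eta},\qquad\rho(1+|D|)=o(\varsigma).\tag{D3}$$
Let $x_1^*,x_2^*,\dots$ list the pool by decreasing $\varrho$. This list does not depend on the order within the current chunk.

**Lemma D4.** *We have $\mathbb P_r(x_j\ne x_j^*)\le C\theta'$ and, with $b_{g_0}=0$,*
$$\mathbb E_r(x_j-x_j^*)=-\frac mN\big\{b_{g_j}-b_{g_{j-1}}+o(|b|+\varsigma)\big\}.$$

*Proof.* The common depth $t^*=(km/\rho)(\min_g\tau_g-\varrho)$ equals $t+O(\theta)$, so (D2) holds for it as well. The event $t^*_{J+2}>\frac12\log^2N$ has probability at most $e^{-c\log^2N}$ and can be ignored. By (D1), throughout the chunk, group $g$ ranks the shallow units by
$$t^*+\beta_g^\top u+o(\theta)+O\{(1+|D|)m/N\},\qquad\beta_g=kmb_g/(N\rho).$$
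So the choices follow the list unless one of its first $J+1$ gaps is $O(\theta')$. Two such gaps occur with probability $O(\theta'^2)$.

Suppose that only gap $j\le J$ is small. Up to the displayed error, chooser $j$ takes $x^*_{j+1}$ exactly when the gap is below $\beta_{g_j}^\top(u_j-u_{j+1})$. In that case chooser $j+1$ takes $x_j^*$, if $j<J$, and nothing else changes.

Near a zero gap, the gap and $(u_j,u_{j+1})$ have joint density $1+o(1)$, by (D2). Also $x^*_{j+1}-x^*_j=\rho(u_{j+1}-u_j)+o(\rho)$. For independent uniform directions,
$$E\big[(u'-u)\{\beta^\top(u-u')\}_+\big]=-\beta/k.$$
Hence this swap contributes $-mb_{g_j}/N$ to chooser $j$ and the opposite to chooser $j+1$. By (D3), the errors are as stated. ∎

Regard $b=(b_g)$ as an element of the space $\{\sum p_gb_g=0\}$, with norm $\|b\|^2=\sum p_g|b_g|^2$. Conditional expectations are contractions, so $\|Q\|\le1-1/J$ on this space. Put $\alpha=Jm/N$. Averaging Lemma D4 over the order of the chunk, and using $Eb_{g_j}=0$, gives
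$$b_{\rm next}=\{I-\alpha(I-Q)\}b+\zeta+\chi+o(\alpha)(\|b\|+\varsigma),\qquad\zeta_g=\sum_jw_{gj}(x_j^*-\bar x).\tag{D4}$$
The matrix in braces has norm at most $1-m/N$. The term $\chi$ has two parts.

- The first is the deviation of $\sum_jw_{gj}(x_j-x_j^*)$ from its $\mathbb E_r$-mean. By Lemma B1 with $t=(m_1\theta_0)^{-1/2}$, its partial sums are $O(\rho_{m_1}\sqrt{m_1\theta_0}\log^8N)=o(\varsigma)$. The same lemma shows that only $O(\log^8N)$ chunks have $t^*_{J+2}>\frac12\log^2N$, and these are absorbed.
- The second is the deviation of the leading term of that mean from its average over orders. Given the covariates, it is a martingale difference of size $O(\rho\theta_0)$. Its partial sums are therefore uniformly $o_P(\varsigma)$.

Let $Z$ solve $Z_{\rm next}=\{I-\alpha(I-Q)\}Z+\zeta$, starting from zero at $m_1$. Given the covariates, the $\zeta$'s are martingale differences of size $O(\rho)$. So $E\|Z_m\|\le C\varsigma(1+m/\sqrt N)$. By summation by parts, the solution driven by $\chi$ is uniformly $o_P(\varsigma)$.

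Subtract both solutions from (D4). At the end of our range, the remainder has norm at most
$$C\sqrt Ne^{-cN^{2\eta}}+o_P(1)\sum_m\frac mNe^{-cm^2/N}(\|Z_m\|+\varsigma)=o_P(\varsigma).$$
The last $O(N^{1/5})$ stages change $b$ by $O(N^{1/5}\rho_{N^{1/5}})=o(\varsigma)$. So the final $b$ is the final $Z$ plus $o_P(\varsigma)$.

In the final $Z$, the term $\zeta$ from pool size $m=x\sqrt N$ has a deterministic matrix weight. This weight tends to $\Pi(x)$ and has norm $O(e^{-cx^2})$. Given the covariates and earlier chunks,
$$\operatorname{Cov}(\zeta_g,\zeta_h)=\sum_{i,j}\operatorname{Cov}(w_{gi},w_{hj})(x_i^*-\bar x)(x_j^*-\bar x)^\top.$$
By (D2), the $\mathbb E_r$-mean of this matrix is $(J\rho^2/k)(1\{g=h\}/p_g-1)I+o(\rho^2)$. By Lemma B1, replacing it by its mean changes the weighted sum by $O(\rho_{m_1}^2\sqrt{m_1}\log^8N)=o(\varsigma^2)$.

The rows of $\Pi(x)$ sum to one. Passing from the Riemann sum to the integral, the total conditional covariance of $(Z_g-Z_h)/\varsigma$ therefore tends in probability to $v_{gh}I$. Its increments are $O(\rho_{m_1}/\varsigma)=o(1)$. The martingale central limit theorem (Hall and Heyde 1980, Corollary 3.1) gives $(Z_g-Z_h)/\varsigma\Rightarrow\mathcal N(0,v_{gh}I)$. Since $b_g-b_h=N(\bar X_g-\bar X_h)$ at the end, this is the first claim.

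For uniformly permuted chunks, $Q=-I/J$ on mean-zero vectors. Hence
$$\sum_l\{\Pi_{gl}(x)-\Pi_{hl}(x)\}^2/p_l=(1/p_g+1/p_h)e^{-(1+1/J)x^2}.$$
Evaluating the gamma integral gives the limit of $M_{gh}$. ∎
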